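# Tightness of discrete Gibbsian line ensembles by the four functions inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ non-crossing random walks on the integers with log-concave jumps. A theorem of Serio states that if the one-point marginals of the rescaled top curve are tight around a parabola, then the whole ensemble is tight and its subsequential limits have the Brownian Gibbs property. We give a short, self-contained proof. Taking pointwise maxima and minima of paths and applying the Ahlswede–Daykin inequality, we bound the law of the top $k$ curves, outside an event of small probability, by a constant multiple of the law of $k$ independent bridges. Tightness and separation of the curves both follow at once. The proof needs no monotone coupling, no estimate on acceptance probabilities and no exact formula. It also shows that the KMT hypothesis of the original theorem can be omitted.

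**Contents.** 1. Introduction. 2. Line ensembles. 3. Comparison with independent bridges. 4. Proof of Theorems 2.4 and 2.5. 5. No big max and no low curve. Appendix.

## 1. Introduction

### 1.1. Gibbsian line ensembles

A line ensemble is a random sequence of continuous curves. It is Gibbsian if, given everything outside a window, the curves inside are independent bridges conditioned to remain ordered. Corwin and Hammond [CH14] introduced the Brownian form of this property to construct the Airy line ensemble. Their method combines monotone couplings with lower bounds on the *acceptance probability*, the chance that independent bridges in the window happen to be correctly ordered. In [CH16] they used the parabolic shape of the top curve to control the curves beneath it.

For non-crossing random walks, Dauvergne, Nica and Virág [DNV] obtained uniform convergence from finite-dimensional convergence of all the curves. A tightness criterion involving only one-point marginals of the top curve was proved for Bernoulli walks in [DFF+] and extended to log-concave jumps by Serio [S]. The longest part of these two proofs is the bound on the acceptance probability. It requires the curves to separate, which [DFF+] derives from Schur function asymptotics and [S] imports from the Bernoulli case.

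Later work has developed this scheme in related models. Dimitrov [Di] treats interlacing geometric walks, assuming one-point tightness of every curve. He proves separation by monotone coupling, without exact formulas, and deduces a modulus of continuity from it. Aggarwal, Corwin and Hegde [ACH] work under a weak form of monotonicity, and Liao [L] carries out the acceptance probability argument for alternating sign matrices. Closest in outline to the present paper is the work of Liao and Zhang on the six-vertex model [LZ, Sections 1.5 and 7]. They get height bounds from stochastic monotonicity, resample on a larger interval, and compare its middle part with bridges that have no wall.

Here all the estimates come from one exchange of paths. Suppose the top $k$ curves $\omega$ stay below height $M$ on an interval $J$. Let $\eta$ be an *arch*: $k$ ordered paths that start below $\omega$, stay above $M$ on $J$, and end below $\omega$. The pointwise maximum $\omega\vee\eta$ is a legal replacement for $\omega$, whatever the lower curves look like. The minimum $\omega\wedge\eta$ has the endpoints of $\eta$ and equals $\omega$ on $J$. By log-concavity, the exchange does not decrease the product of the weights. It is not injective, but the four functions inequality [AD] lets us sum over it anyway. Informally, the result is
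$$
\mathbb P(\text{ensemble lies in }A\text{ on }J)\le\frac{\mathbb P(\text{independent bridges lie in }A\text{ on }J)}{\mathbb P(\text{independent bridges form an arch})}.
$$
The denominator does not depend on $A$ and stays bounded away from zero. This inequality replaces the separation, acceptance probability and modulus of continuity estimates. The same lemma also gives the height bounds needed to apply it.

Several ingredients are borrowed. Resampling between first and last high times is the stopping domain device of [CH14]. The geometry of the two height bounds and the passage to the limit in the Gibbs property follow [CH14, CH16, DFF+, S]. The weight inequality (3.2) is the familiar FKG lattice condition, used for line ensembles in [GW], for example. For the Airy line ensemble itself, Dauvergne [Da] proved much sharper density bounds than ours. Our contribution is Lemma 3.2 and the shortcut it provides.

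### 1.2. Main results

Write $[\![a,b]\!]=[a,b]\cap\mathbb Z$. Fix $\alpha<\beta$ in $\mathbb Z\cup\{\pm\infty\}$ and $p\in(\alpha,\beta)$. Let $H:\mathbb Z\to[0,\infty]$ be finite exactly on $[\![\alpha,\beta]\!]$, with $\sum_je^{-H(j)}=1$. A *random walk bridge* is a walk with jump law $e^{-H}$ conditioned on its endpoints. Discrete paths are always interpolated linearly. Let $\ell^{(n,z)}$ be the bridge from $(0,0)$ to $(n,z)$.

**Assumption A1.** $H$ is convex.

**Assumption A2.** There is $\sigma>0$ such that, along every sequence of pairs $(n,z)$ with $n\to\infty$ and $z-pn=O(\sqrt n)$, the process $n^{-1/2}(\ell^{(n,z)}(nt)-tz)$ converges weakly in $C[0,1]$ to $\sigma$ times a standard Brownian bridge.

In place of A2, [S] assumes a coupling with a Brownian bridge $B$ of variance $\sigma_p^2$ such that, for positive constants $a,A,C$,
$$
\mathbb E\,e^{a\Delta}\le Cn^Ae^{|z-pn|^2/n},\qquad \Delta=\sup_{t\in[0,1]}\big|\sqrt n\,B(t)+tz-\ell^{(n,z)}(nt)\big|.
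$$
By Markov's inequality this implies A2 with $\sigma=\sigma_p$. In fact A1 already implies A2; see the Appendix.

Let $\mathfrak L^N=(L_1^N,\dots,L_N^N)$ be $H$-Gibbsian line ensembles (Section 2.2) on finite intervals $[\![T_N^-,T_N^+]\!]$. Fix $\gamma,\lambda>0$ and $\theta\in[0,2)$.

**Assumption 1.** There are positive numbers $\psi(N)\to\infty$ with $T_N^-<-\psi(N)N^\gamma$ and $T_N^+>\psi(N)N^\gamma$.

**Assumption 2.** For each $\epsilon>0$ there is $\varphi(\epsilon)\in(0,\infty)$ such that, for all $n\in\mathbb Z$,
$$
\limsup_{N\to\infty}\mathbb P\Big(\big|N^{-\gamma/2}\big(L_1^N(\lfloor nN^\gamma\rfloor)-p\lfloor nN^\gamma\rfloor\big)+\lambda n^2\big|\ge\varphi(\epsilon)+|n|^\theta\Big)\le\epsilon .
$$

For $i\le N$ and $|t|\le\psi(N)$ put
$$
f_i^N(t)=N^{-\gamma/2}\big(L_i^N(tN^\gamma)-ptN^\gamma\big).
$$
Extend these curves to $\mathbb R$ by constants, and let $f_i^N=0$ for $i>N$. We regard $f^N$ as a random element of the Polish space $C(\mathbb N\times\mathbb R)$, with the topology of locally uniform convergence. The next two results contain Theorems 1.1 and 1.2 of [S].

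**Theorem 1.1.** *Under Assumptions A1, A2, 1 and 2, the sequence $(f^N)$ is tight. For every subsequential limit $f^\infty$, the ensemble $\sigma^{-1}f^\infty$ has the Brownian Gibbs property.*

Let $\mathcal A$ be the Airy line ensemble. It is stationary, and $\mathcal L_i^{\rm Ai}(t)=2^{-1/2}(\mathcal A_i(t)-t^2)$ has the Brownian Gibbs property [CH14, Theorem 3.1]. Put $c=(2\lambda^2/\sigma^2)^{1/3}$ and $\lfloor t\rfloor_N=N^{-\gamma}\lfloor tN^\gamma\rfloor$.

**Assumption 2′.** The finite-dimensional distributions of $\sigma^{-1}f_1^N(\lfloor t\rfloor_N)$ converge to those of $c^{-1/2}\mathcal L_1^{\rm Ai}(ct)$.

**Theorem 1.2.** *Under Assumptions A1, A2, 1 and 2′, the ensembles $\sigma^{-1}f^N$ converge weakly to $c^{-1/2}\mathcal L^{\rm Ai}(c\,\cdot)$.*

## 2. Line ensembles

### 2.1. The Brownian Gibbs property

**Definition 2.1.** A random element $\mathcal L$ of $C(\mathbb N\times\mathbb R)$ has the *Brownian Gibbs property* if almost surely $\mathcal L_1>\mathcal L_2>\cdots$ on $\mathbb R$, and the following holds for all $K=[\![k_1,k_2]\!]\subset\mathbb N$ and $a<b$. Given the values of $\mathcal L$ off $K\times(a,b)$, its restriction to $K\times[a,b]$ is distributed as independent Brownian bridges $Q_i$ of variance 1 with the given endpoints, conditioned on
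$$
\mathcal L_{k_1-1}>Q_{k_1}>\dots>Q_{k_2}>\mathcal L_{k_2+1}\quad\text{on }[a,b].
$$
Here $\mathcal L_0=+\infty$.

Thus $\sigma^{-1}f^\infty$ has this property exactly when $f^\infty$ has it with bridges of variance $\sigma^2$. From now on, Brownian bridges have variance $\sigma^2$ unless we say otherwise. All bridges, discrete or Brownian, are extended to $\mathbb R$ by constants, and we use the supremum norm for them. We need two standard facts; compare [CH14, Corollaries 2.9 and 2.10].

**Lemma 2.2.**

(a) *A tuple of independent Brownian bridges on $[a,b]$ has positive probability of lying in any given neighborhood of a continuous tuple with the same endpoints.*

(b) *Let $B$ be a Brownian bridge on $[a,b]$ of any positive variance, and let $g$ be continuous with $g(a)<B(a)$ and $g(b)<B(b)$. Then $\mathbb P(\min_{[a,b]}(B-g)=0)=0$.*

*Proof.* Part (a) follows from the full support of Wiener measure. For (b), write $B=\xi\tau+B'$. Here $\tau$ is the tent function vanishing at $a$ and $b$ and equal to 1 at the midpoint, $\xi$ is the value of $B$ at the midpoint, and $B'$ is independent of the Gaussian variable $\xi$. Given $B'$, if one value of $\xi$ makes the minimum zero, then every larger value makes it positive. So at most one value makes it zero. ∎

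### 2.2. $H$-Gibbsian line ensembles

A *configuration* on $[\![a,b]\!]$ is a tuple $\omega=(\omega_1,\dots,\omega_k)$ of maps $[\![a,b]\!]\to\mathbb Z$. It is *non-crossing* if $\omega_1\ge\dots\ge\omega_k$. The weights of a configuration $\omega$ and of a set $X$ of configurations are
$$
w(\omega)=\prod_{i=1}^k\prod_{j=a}^{b-1}e^{-H(\omega_i(j+1)-\omega_i(j))},\qquad w(X)=\sum_{\omega\in X}w(\omega).
$$
A random non-crossing configuration $\mathfrak L=(L_1,\dots,L_N)$ is *$H$-Gibbsian* if the following holds for all $K=[\![k_1,k_2]\!]\subset[\![1,N-1]\!]$ and all integers $a<b$ in its domain. Given the values of $\mathfrak L$ off $K\times(a,b)$, its restriction to $K\times[\![a,b]\!]$ has law proportional to $w$ on the non-crossing configurations that have the given endpoints and lie weakly between $L_{k_2+1}$ and $L_{k_1-1}$. Again $L_0=+\infty$.

One may instead condition only on the endpoints and the two neighboring curves, as in [S, Section 1.2]. That version implies ours: apply it to $[\![1,N-1]\!]$ and the whole time interval, then condition further using the product form of $w$.

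*Lattice points* are the images of points of $\mathbb Z^2$ under the rescaling $(j,z)\mapsto(N^{-\gamma}j,N^{-\gamma/2}(z-pj))$. Their first coordinates are *grid times*. Consecutive grid times are at distance $N^{-\gamma}\le1$.

**Lemma 2.3.** *Suppose the lattice points $(a_N,x_N)$ and $(b_N,y_N)$ converge to $(a,x)$ and $(b,y)$, where $a<b$. Then the rescaled random walk bridge between them exists for large $N$ and converges weakly to the Brownian bridge from $(a,x)$ to $(b,y)$.*

*Proof.* Put $n=(b_N-a_N)N^\gamma$ and $z=pn+(y_N-x_N)N^{\gamma/2}$. Then $z-pn=O(\sqrt n)$, so eventually $\alpha n\le z\le\beta n$. The rescaled bridge is its chord plus $\sqrt{b_N-a_N}$ times the process in A2, evaluated at $(t-a_N)/(b_N-a_N)$. ∎

Let $\mathcal B$ be a tuple of independent Brownian bridges on $[u,v]$. Its *discretization* $S^N$ is the tuple of independent rescaled random walk bridges on $[\lfloor u\rfloor_N,\lfloor v\rfloor_N]$ whose endpoint heights are those of $\mathcal B$, rounded down to the lattice. By Lemma 2.3,
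$$
S^N\Rightarrow\mathcal B,\qquad\text{and hence}\qquad S^N(\lfloor t\rfloor_N)\Rightarrow\mathcal B(t)\ \text{ for each }t. \tag{2.1}
$$

### 2.3. Main technical results

The hypotheses of Theorem 1.1 are in force from now on. The following two results are proved in Section 4.

**Theorem 2.4.** *Let $k,r\in\mathbb N$ and $\epsilon>0$. There exist $C<\infty$, $T>r$ and independent Brownian bridges $\mathcal B=(\mathcal B_1,\dots,\mathcal B_k)$ on $[-T,T]$ such that, for every closed set $A\subset C([\![1,k]\!]\times[-r,r])$,*
$$
\limsup_{N\to\infty}\mathbb P(f^N\in A)\le\epsilon+C\,\mathbb P(\mathcal B\in A).
$$
*Here $f^N$ and $\mathcal B$ are restricted to $[\![1,k]\!]\times[-r,r]$.*

**Theorem 2.5.** *Let $f^\infty$ be a subsequential limit of $(f^N)$. Suppose that for each fixed $t$, almost surely $f_1^\infty(t)>f_2^\infty(t)>\cdots$. Then $\sigma^{-1}f^\infty$ has the Brownian Gibbs property.*

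### 2.4. Proof of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* Fix $k,r\in\mathbb N$, $\delta>0$ and $t\in[-r,r]$. Let $(A_j)$ be any of the following decreasing sequences of closed sets, with $k\ge2$ in the third:
$$
\{|\omega_k(0)|\ge j\},\qquad
\Big\{\sup_{|x-y|\le1/j}|\omega_k(x)-\omega_k(y)|\ge\delta\Big\},\qquad
\{|\omega_{k-1}(t)-\omega_k(t)|\le1/j\}.
$$
In each case $\mathbb P(\mathcal B\in A_j)\to0$ for any $\mathcal B$ as in Theorem 2.4. Letting $j\to\infty$ and then $\epsilon\to0$ in that theorem gives
$$
\lim_{j\to\infty}\limsup_{N\to\infty}\mathbb P(f^N\in A_j)=0 .
$$
The first two cases are the Arzelà–Ascoli criterion for tightness of $(f_k^N)$ in $C[-r,r]$ [B, Theorem 7.3]. Since $k$ and $r$ are arbitrary, $(f^N)$ is tight.

A subsequential limit $f^\infty$ is weakly ordered. Applying the portmanteau theorem to the open sets $\{|\omega_{k-1}(t)-\omega_k(t)|<1/j\}$, we see from the third case that $f_{k-1}^\infty(t)\ne f_k^\infty(t)$ almost surely. Theorem 2.5 now applies. ∎

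*Proof of Theorem 1.2.* By Assumption 2′, $f_1^N(\lfloor n\rfloor_N)+\lambda n^2$ converges weakly to $\sigma(2c)^{-1/2}\mathcal A_1(cn)$, whose law does not depend on $n$. So Assumption 2 holds and Theorem 1.1 applies. Every subsequential limit of $\sigma^{-1}f^N$ is Brownian Gibbsian, and its top curve has the finite-dimensional distributions of $c^{-1/2}\mathcal L_1^{\rm Ai}(c\,\cdot)$. By Brownian scaling, the same is true of $c^{-1/2}\mathcal L^{\rm Ai}(c\,\cdot)$. We conclude by [DM, Theorem 1.1]: the law of an $\mathbb N$-indexed Brownian Gibbsian line ensemble on $\mathbb R$ is determined by the finite-dimensional distributions of its top curve. ∎

## 3. Comparison with independent bridges

### 3.1. The four functions inequality

For two configurations $\omega,\eta$ of $k$ paths on the same interval, define $\omega\vee\eta$ and $\omega\wedge\eta$ by taking the maximum and the minimum at each index and each integer time. Both are non-crossing if $\omega$ and $\eta$ are. For sets of configurations, let $X\vee Y=\{\omega\vee\eta:\omega\in X,\eta\in Y\}$, and define $X\wedge Y$ likewise.

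**Lemma 3.1.** *For any sets $X,Y$ of such configurations,*
$$
w(X)\,w(Y)\le w(X\vee Y)\,w(X\wedge Y). \tag{3.1}
$$

*Proof.* Consider one step of one path, and let $s,t$ be the increments of $\omega,\eta$ there. The increments $s',t'$ of $\omega\vee\eta$ and $\omega\wedge\eta$ lie between $s$ and $t$, and $s'+t'=s+t$. Convexity gives $H(s')+H(t')\le H(s)+H(t)$. Hence
$$
w(\omega)\,w(\eta)\le w(\omega\vee\eta)\,w(\omega\wedge\eta). \tag{3.2}
$$
The four functions inequality states that finitely supported functions $g_1,\dots,g_4:\mathbb Z^d\to[0,\infty)$ satisfying $g_1(x)g_2(y)\le g_3(x\vee y)g_4(x\wedge y)$ for all $x,y$ also satisfy
$$
\Big(\sum g_1\Big)\Big(\sum g_2\Big)\le\Big(\sum g_3\Big)\Big(\sum g_4\Big). \tag{3.3}
$$
Its short proof is recalled in the Appendix. For finite $X$ and $Y$, apply it to $w\mathbf 1_X$, $w\mathbf 1_Y$, $w\mathbf 1_{X\vee Y}$ and $w\mathbf 1_{X\wedge Y}$. In general, exhaust $X$ and $Y$ by finite sets. ∎

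### 3.2. Comparison lemma

**Lemma 3.2.** *Let $\mathfrak L$ be $H$-Gibbsian with more than $k$ curves, and let $L$ be the restriction of its top $k$ curves to an interval $[\![u,v]\!]$, $u<v$. Let $S$ consist of $k$ independent random walk bridges on $[\![u,v]\!]$ with any fixed endpoints. Let $E$ and $U$ be deterministic sets of configurations of $k$ paths on $[\![u,v]\!]$, with every member of $U$ non-crossing. Then*
$$
\mathbb P\big(\{L\in E\}\cap D\big)\,\mathbb P(S\in U)\le\mathbb P(S\in E) \tag{3.4}
$$
*in each of the following situations.*

(i) *$E\wedge U\subset E$, and membership in $E$ depends only on the restriction of the interpolated paths to a closed interval $J\subset[u,v]$, possibly a point. The event $D$ is that there are high times $a<\min J$ and $b>\max J$, where $t\in[\![u,v]\!]$ is called **high** if $L_i(t)\ge\eta_i(t)$ for all $i\le k$ and all $\eta\in U$.*

(ii) *$E\vee U\subset E$. The event $D$ is that every $\eta\in U$ satisfies $\eta_i(u)\ge L_i(u)$ and $\eta_i(v)\ge L_i(v)$ for all $i\le k$, and $\eta_k\ge L_{k+1}$ on $[\![u,v]\!]$.*

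*Proof.* (i) Partition $D$ into the events $D_{a,b}$ that the first high time is $a$ and the last is $b$. The event $D_{a,b}$ is determined by the values of $\mathfrak L$ off $[\![1,k]\!]\times(a,b)$. Fix a realization $\xi$ of these values for which $D_{a,b}$ occurs, and a realization $\zeta$ of $S$ off $(a,b)$, both of positive probability. Define two sets of configurations on $[\![a,b]\!]$:

- $X$ consists of the non-crossing ones that have the endpoints given by $\xi$ and lie weakly above $L_{k+1}$;
- $Y$ consists of all those with the endpoints given by $\zeta$.

The conditional laws of $L$ and $S$ on $[\![a,b]\!]$ are proportional to $w$ on $X$ and on $Y$, respectively. Both $w(X)$ and $w(Y)$ lie in $(0,1]$. Let $X_E$ be the set of members of $X$ that belong to $E$ when extended by $\xi$. Define $Y_E$ and $Y_U$ in the same way, extending by $\zeta$.

Let $\omega\in X_E$ and $\eta\in Y_U$. Since $a$ and $b$ are high, $\eta\le\omega$ at both times. So $\omega\vee\eta$ has the endpoints of $\omega$. It is non-crossing and lies weakly above $\omega$, and therefore belongs to $X$.

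Similarly, $\omega\wedge\eta$ has the endpoints of $\eta$ and belongs to $Y$. On $[a,b]\supset J$ it agrees with the minimum of the two extended configurations, which lies in $E\wedge U\subset E$. Hence $\omega\wedge\eta\in Y_E$.

Lemma 3.1 now gives
$$
w(X_E)\,w(Y_U)\le w(X)\,w(Y_E). \tag{3.5}
$$
Dividing by $w(X)w(Y)$, we get
$$
\mathbb P(L\in E\mid\xi)\,\mathbb P(S\in U\mid\zeta)\le\mathbb P(S\in E\mid\zeta).
$$
Average over $\zeta$, multiply by $\mathbb P(\xi)$, and sum over $\xi$ and $(a,b)$. This yields (3.4).

(ii) Use the same notation with $(a,b)=(u,v)$. The event $D$ is determined by $\xi$. If it occurs, then for $\omega\in X_E$ and $\eta\in Y_U$ we have $\eta\ge\omega$ at both endpoints, and both configurations lie weakly above $L_{k+1}$. So $\omega\wedge\eta\in X$ and $\omega\vee\eta\in Y_E$. Thus (3.5) holds again, and (3.4) follows. ∎

Rescaling preserves the order of heights at each time. So on any fixed bounded interval and for large $N$, Lemma 3.2 applies to $f^N$ and a discretization $S^N$, with grid times in place of integer times. When we describe $E$ or $U$ as a set of continuous tuples, the lemma is applied to the rescaled configurations in that set.

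## 4. Proof of Theorems 2.4 and 2.5

### 4.1. Two height bounds

The following lemmas are proved in Section 5.

**Lemma 4.1.** *For $r\in\mathbb N$ and $\epsilon>0$ there is $M>0$ such that*
$$
\limsup_{N\to\infty}\mathbb P\Big(\max_{[-r,r]}f_1^N>M\Big)\le\epsilon .
$$

**Lemma 4.2.** *For $k,r\in\mathbb N$ and $\epsilon>0$ there are $R>r$ and $M>0$ such that, for both $I=[r,R]$ and $I=[-R,-r]$,*
$$
\limsup_{N\to\infty}\mathbb P\big(f_k^N<-M\text{ at every grid time in }I\big)\le\epsilon .
$$

### 4.2. Proof of Theorem 2.4

Let $J=[-r-1,r+1]$. Let $G_N$ be the event that $f_1^N\le M$ on $J$ and that each of $[-R,-r-2]$ and $[r+2,R]$ contains a grid time at which $f_k^N\ge-M$. By Lemmas 4.1 and 4.2, we can choose $R>r+2$ and $M>0$ so that $\limsup_N\mathbb P(G_N^c)\le\epsilon$.

Put $T=R+1$. Let $\mathcal B_i$, $i\le k$, be independent Brownian bridges from $(-T,-i)$ to $(T,-i)$, with discretization $S^N$. The arches form the open set
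$$
U=\big\{\eta:\ \eta_1>\dots>\eta_k\text{ on }[-T-1,T+1],\quad \eta_k>M\text{ on }J,\quad \eta_1(t)<-M\text{ for }r+2\le|t|\le R\big\}.
$$
Let $g$ be a continuous function equal to $M+k+1$ on $J$, to $-M$ for $r+2\le|t|\le R$, and to $0$ for $|t|\ge T$. Then $(g-1,\dots,g-k)\in U$, so $\mathbb P(\mathcal B\in U)>0$ by Lemma 2.2(a). Put $C=1/\mathbb P(\mathcal B\in U)$.

Given a closed set $A$, let
$$
E=\big\{\omega:\ \omega|_{[-r,r]}\in A,\quad \omega_i\le M\text{ on }J\text{ for all }i\le k\big\}.
$$
If $\omega\in E$ and $\eta\in U$, then $\omega\wedge\eta$ equals $\omega$ at every grid time in $J$, and hence on all of $[-r,r]$. Also $\omega\wedge\eta\le\omega$ everywhere. Thus $E\wedge U\subset E$.

The two grid times in the definition of $G_N$ are high. So Lemma 3.2(i) gives, for large $N$,
$$
\mathbb P\big(\{f^N\in A\}\cap G_N\big)\le\frac{\mathbb P(S^N\in E)}{\mathbb P(S^N\in U)}\le\frac{\mathbb P(S^N\in A)}{\mathbb P(S^N\in U)} .
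$$
Since $A$ is closed and $U$ is open, (2.1) bounds the upper limit of the right side by $C\,\mathbb P(\mathcal B\in A)$. ∎

### 4.3. Proof of Theorem 2.5

By passing to a subsequence and using Skorohod's representation theorem, we may assume that $f^N\to f^\infty$ almost surely. Set $f_0^N=f_0^\infty=+\infty$. Fix $K=[\![k_1,k_2]\!]$ and $a<b$.

**Step 1.** We identify the conditional law on $K\times[a,b]$ under the additional assumption that almost surely
$$
f_{k_1-1}^\infty>f_{k_2+1}^\infty\quad\text{on }[a,b]. \tag{4.1}
$$
Let $[a_N,b_N]$ be the largest subinterval of $[a,b]$ whose endpoints are grid times. Fix an outcome for which $f^N\to f^\infty$, (4.1) holds, and the limiting curves are strictly ordered at $a$ and $b$.

On an auxiliary space with probability $\mathbb P'$, let $Q^N=(Q_i^N)_{i\in K}$ be independent rescaled random walk bridges on $[a_N,b_N]$ with the same endpoints as $(f_i^N)_{i\in K}$. Let $\Gamma_N$ be the minimum over $[a_N,b_N]$ of all the gaps
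$$
f_{k_1-1}^N-Q_{k_1}^N,\qquad Q_i^N-Q_{i+1}^N\ \ (k_1\le i<k_2),\qquad Q_{k_2}^N-f_{k_2+1}^N .
$$
Define Brownian bridges $Q$ and their minimal gap $\Gamma$ in the same way from $f^\infty$ and $[a,b]$.

Lemma 2.3 gives $(Q^N,\Gamma_N)\Rightarrow(Q,\Gamma)$. By (4.1) and the strict ordering at $a$ and $b$, some continuous tuple with the endpoints of $Q$ has all its gaps positive. So $\mathbb P'(\Gamma>0)>0$ by Lemma 2.2(a). Lemma 2.2(b), applied to each gap, gives $\mathbb P'(\Gamma=0)=0$. Therefore, for bounded continuous $F$ on $C(K\times[a,b])$,
$$
\Phi_N:=\mathbb E'[F(Q^N)\mid\Gamma_N\ge0]\longrightarrow\Phi:=\mathbb E'[F(Q)\mid\Gamma>0].
$$
Writing $Q$ as its chords plus centered bridges and using Fubini's theorem shows that $\Phi$ is a measurable function of the values of $f^\infty$ off $K\times(a,b)$.

Let $G$ be a bounded continuous function of finitely many coordinates off $K\times(a,b)$. Let $\tilde f^N$ be the restriction of $f^N$ to $K\times[a_N,b_N]$, extended by constants. For large $N$, the $H$-Gibbs property gives
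$$
\mathbb E[G(f^N)F(\tilde f^N)]=\mathbb E[G(f^N)\Phi_N].
$$
By bounded convergence,
$$
\mathbb E\big[G(f^\infty)F(f^\infty|_{K\times[a,b]})\big]=\mathbb E[G(f^\infty)\Phi].
$$
The monotone class theorem extends this to all bounded measurable $F$ and all bounded measurable functions $G$ of the values off $K\times(a,b)$. This is the required conditional law.

**Step 2.** Condition (4.1) is automatic when $k_1=1$. Step 1 then shows that almost surely $f_1^\infty>\dots>f_{k_2+1}^\infty$ on $[a,b]$. Since $k_2$, $a$ and $b$ are arbitrary, almost surely all the curves are strictly ordered on $\mathbb R$. In particular (4.1) holds for every $K$, and Step 1 completes the proof. ∎

## 5. No big max and no low curve

Both lemmas follow from Lemma 3.2. It suffices to prove them with a fixed multiple of $\epsilon$ on the right side.

### 5.1. Proof of Lemma 4.1

The idea is that a very high point would lift the top curve at a time where Assumption 2 controls it. Put $u=-r-3$, $m=-r-2$ and $v=r+2$. By Assumption 2 there is $h>0$ such that
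$$
\limsup_N\mathbb P\big(|f_1^N(\lfloor t\rfloor_N)|>h\big)\le\epsilon\qquad\text{for }t=u,m .
$$
Let $\mathcal B$ be the Brownian bridge from $(u,-h)$ to $(v,M/2)$, with discretization $S^N$. We apply Lemma 3.2(i) with $k=1$, $J=\{\lfloor m\rfloor_N\}$ and
$$
E=\{\omega:\omega(\lfloor m\rfloor_N)\le h\},\qquad U=\{\eta:\eta(\lfloor u\rfloor_N)\le-h,\ \max\eta<M\}.
$$
Clearly $E\wedge U\subset E$. The bridge $S^N$ always satisfies the first condition in $U$, because its endpoints were rounded down.

If $f_1^N(\lfloor u\rfloor_N)\ge-h$, then $\lfloor u\rfloor_N$ is a high time to the left of $J$. If $\max_{[-r,r]}f_1^N>M$, then $f_1^N>M$ at some grid time in $[-r-1,r+1]$, which is a high time to the right of $J$. Hence (3.4) and (2.1) give
$$
\limsup_N\mathbb P\Big(\max_{[-r,r]}f_1^N>M\Big)\le2\epsilon+\frac{\mathbb P(\mathcal B(m)\le h)}{\mathbb P(\max\mathcal B<M)} .
$$
The bridge $\mathcal B$ is its chord plus a centered bridge whose law does not depend on $M$. The chord never exceeds $M/2$, and its value at $m$ tends to infinity with $M$. So the numerator tends to 0 and the denominator to 1 as $M\to\infty$. ∎

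### 5.2. Proof of Lemma 4.2

The idea is that without support from below, the top curve would follow a chord instead of the parabola. Let $m\ge r+1$ be a large integer, and put
$$
R=3m+1,\qquad M=9\lambda m^2,\qquad h=\varphi(\epsilon)+(3m)^\theta .
$$
For $j=1,2,3$, let $t_j=jm$ if $I=[r,R]$ and $t_j=-jm$ if $I=[-R,-r]$. In both cases $\lfloor t_j\rfloor_N\in I$. By Assumption 2, the event
$$
G_N=\big\{|f_1^N(\lfloor t_j\rfloor_N)+\lambda t_j^2|\le h\text{ for }j=1,2,3\big\}
$$
satisfies $\limsup_N\mathbb P(G_N^c)\le3\epsilon$.

Let $g$ be the chord of the parabola $-\lambda t^2$ between $t_1$ and $t_3$, extended by constants. Then $g\ge-M$ and $g(t_2)=-5\lambda m^2$. Let $\mathcal B_1,\dots,\mathcal B_k$ be independent Brownian bridges between these two times, with mean functions
$$
g_i=g+h+3(k+1-i)m,
$$
and let $S^N$ be their discretization. Put
$$
U=\{\eta:\|\eta_i-g_i\|_\infty<m\text{ for all }i\},\qquad E=\{\omega:\omega_1(\lfloor t_2\rfloor_N)\ge-4\lambda m^2-h\}.
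$$
Then $E\vee U\subset E$. Every $\eta\in U$ is non-crossing and satisfies $\eta_k>g+h+2m$.

Let $V_N$ be the event in the statement of the lemma, and suppose that $V_N\cap G_N$ occurs. Then the top $k$ curves of $f^N$ belong to $E$. Every $\eta\in U$ satisfies $\eta_k>-M>f_{k+1}^N$ at the grid times in $I$. For large $N$, continuity of $g$ also gives
$$
\eta_k(\lfloor t_j\rfloor_N)>-\lambda t_j^2+h\ge f_1^N(\lfloor t_j\rfloor_N),\qquad j=1,3 .
$$
So the event $D$ of Lemma 3.2(ii) occurs. By (3.4) and (2.1),
$$
\limsup_N\mathbb P(V_N)\le3\epsilon+\frac{\mathbb P\big(\mathcal B_1(t_2)\ge-4\lambda m^2-h\big)}{\mathbb P(\mathcal B\in U)} .
$$
If $\mathcal B\in U$, then $\mathcal B_1(t_2)<-5\lambda m^2+h+(3k+1)m$. Since $\theta<2$, this is less than $-4\lambda m^2-h$ for large $m$, and the numerator is then at most $\mathbb P(\mathcal B\notin U)$. Finally, with $B$ a standard Brownian bridge on $[0,1]$,
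$$
\mathbb P(\mathcal B\in U)=\mathbb P\big(\sigma\sqrt{2m}\,\|B\|_\infty<m\big)^k\longrightarrow1\qquad\text{as }m\to\infty .
$$
So the fraction is below $\epsilon$ for large $m$, for both choices of $I$. ∎

## Appendix

For completeness we include two classical arguments. The second is needed only to remove the KMT hypothesis from the theorems of [S].

*Proof of (3.3), following [AD, KR].* First let $d=1$. For $x<y$ put
$$
s=g_1(x)g_2(y),\quad t=g_1(y)g_2(x),\quad u=g_3(y)g_4(x),\quad v=g_3(x)g_4(y).
$$
The hypothesis gives $s,t\le u$. Applied at $(x,x)$ and $(y,y)$, it gives $st\le uv$. Hence
$$
0\le(u-s)(u-t)\le u(u+v-s-t).
$$
So $s+t\le u+v$ when $u>0$. This also holds when $u=0$, since then $s=t=0$. Summing over $x<y$ and adding the inequalities $g_1(x)g_2(x)\le g_3(x)g_4(x)$ proves (3.3).

For $d>1$, fix $x,y\in\mathbb Z^{d-1}$ and apply the case $d=1$ to $g_1(x,\cdot)$, $g_2(y,\cdot)$, $g_3(x\vee y,\cdot)$ and $g_4(x\wedge y,\cdot)$. It shows that the sums of the $g_i$ over the last coordinate satisfy the hypothesis on $\mathbb Z^{d-1}$. Induction on $d$ finishes the proof. ∎

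*Proof that A1 implies A2; compare [Lig].* Let $\Lambda(u)=\sum_je^{u(j-p)-H(j)}$. A summable log-concave sequence decays geometrically, so $\{\Lambda<\infty\}$ is open. The function $\Lambda$ is lower semicontinuous and equals 1 at 0. It tends to infinity as $|u|\to\infty$, because $\alpha<p<\beta$. It therefore has a minimizer $u$, and $\Lambda'(u)=0$.

The jump law proportional to $e^{uj-H(j)}$ thus has mean $p$, some variance $\sigma^2\in(0,\infty)$, and span 1. The walk $W$ with these jumps has the same bridges as the original walk.

By passing to subsequences, we may suppose that $(z-pn)/\sqrt n\to y$. Fix $t\in(1/2,1)$ and let $j=\lceil tn\rceil$. Write $\rho_s$ for the centered Gaussian density of variance $\sigma^2s$. Relative to the first $j$ steps of $W$, the first $j$ steps of $\ell^{(n,z)}$ have density
$$
\frac{\mathbb P(W_{n-j}=z-x)}{\mathbb P(W_n=z)}=\frac{\rho_{1-t}\big(y-(x-pj)/\sqrt n\big)}{\rho_1(y)}+o(1)\qquad\text{on }\{W_j=x\}.
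$$
The error is uniform in $x$, by the local central limit theorem. Donsker's theorem now shows that $s\mapsto n^{-1/2}(\ell^{(n,z)}(ns)-pns)$ converges weakly on $[0,t]$ to the Brownian bridge from $(0,0)$ to $(1,y)$.

Reversing the order of the increments preserves the law of $\ell^{(n,z)}$, so these processes are also tight on $[1-t,1]$. Since $t<1$ is arbitrary, they converge on $[0,1]$. Subtracting the chord gives A2. ∎
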